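\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dA}{\mathrm{dA}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\ordo}{\mathrm{o}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\title{Geometric folding and the constant two in conformal factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bishop's factorization theorem maps any simply connected proper
subdomain of the plane onto the disk by a $K$-quasiconformal map
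which is Lipschitz for the inner metric, with $K$ universal. He asked
whether $K=2$ suffices, a statement which would imply Brennan's
conjecture. We show that the answer is negative, and that the best
constant is strictly larger than $2$. The domain is obtained by
folding the boundary of a flat surface onto a tree. A finite-scale
signed-area balance and a rigidity estimate show that its branches
shrink faster than a map of dilatation close to $2$ can follow.

We also show that the constant $2$ is valid in the mean. A
saddle--maximum pairing for the Thurston metric bounds the length of
the bending lamination on either side of a quasi-Fuchsian manifold by
$2\pi|\chi|$, in place of the known $6\pi|\chi|$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $\Omega\subsetneq\C$ be a simply connected domain. Its
\emph{inner metric} is the infimum of the Euclidean lengths of paths
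in $\Omega$. Bishop \cite{Bishop2002} proved that there is always a
$K$-quasiconformal homeomorphism $g:\Omega\to\D$ which is Lipschitz
for this metric, where $K$ does not depend on $\Omega$. In other
words, a Riemann map is a $K$-quasiconformal self-map of the disk
followed by a map whose derivative stays away from zero.

Let $K_{\mathrm{fac}}$ be the infimum of the constants $K$ which work
for every $\Omega$. The Lipschitz constant is allowed to depend on
$\Omega$ and $K$. The slit plane shows that $K_{\mathrm{fac}}\ge2$,
and Bishop's question is whether the factorization is possible with
$K=2$; see \cite{Bishop2002,BishopICM}. Our principal result rules
this out with room to spare, both in the dilatation and in the
Lipschitz exponent.

\begin{thm}\label{thm:main}
There are a bounded simply connected domain $\Omega$ and constants
$K_0>2$ and $0<\theta<1$ such that every $K_0$-quasiconformal
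homeomorphism $g:\Omega\to\D$ satisfies
\[
 \sup_{w\in\Omega}\frac{1-|g(w)|}{\dist(w,\partial\Omega)^{\theta}}
 =\infty .
\]
\end{thm}

If $g$ is Lipschitz for the inner metric, then following a shortest
segment to the boundary gives $1-|g(w)|\le C\dist(w,\partial\Omega)$.
The theorem therefore answers the question.

\begin{cor}\label{cor:main}
$K_{\mathrm{fac}}>2$.
\end{cor}

The number $K_0$ is close to $2$, and we do not estimate it.

\subsection{Background and proof strategy}
Bishop deduced the factorization from the theorem of Sullivan and
Epstein--Marden \cite{EpsteinMarden}. That theorem maps $\Omega$
quasiconformally, fixing the boundary, onto its \emph{dome}, the
surface bounding the hyperbolic convex hull of its complement.
Explicit constants for it are $7.82$, due to Bishop
\cite{Bishop2004}, and $7.1695$, due to Bridgeman, Canary, and
Yarmola \cite{BCY}. Thurston had conjectured the value $2$. By
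Astala's area distortion theorem \cite{Astala} and the work in
\cite{Bishop2002}, one has the implications
\[
 \text{Thurston's conjecture}\ \Longrightarrow\ K_{\mathrm{fac}}=2
 \ \Longrightarrow\ \text{Brennan's conjecture}.
\]
Epstein and Markovic \cite{EpsteinMarkovic} disproved the first
statement. Their example does not decide the second, in which the
boundary values of $g$ are free. The third statement was proved in
2026 \cite{OpenAI}, and the underlying signed-area method was
developed by Binder, Ivrii, Prause, and Smirnov \cite{BIPS}. To our
knowledge the middle statement had remained open.
Corollary~\ref{cor:main} also gives a new disproof of the first.

Our proof loosely resembles the finite-scale folding argument of Hedenmalm
\cite{Hedenmalm}, which writes a signed-area balance over finitely many
scales and keeps the nonnegative defect. The defect cannot be small,
because a certain holomorphic differential is forced to have zeros.
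We compare the price of a zero in two problems,
one for conformal embeddings and one for $2$-quasiconformal maps onto
a half-plane.

In our setting the differential is quadratic, and its zeros are cone
points created when a side branch is added to a slit. For one
isolated branch the two prices turn out to agree. Now put two
branches close together, on opposite sides of the slit. In the plane
they interact, and the conformal embedding gains. Seen from inside the
domain they are far apart, and the quasiconformal map gains nothing.
The defect in the balance supplies the rigidity needed to prove this
for arbitrary boundary values.

The balance itself is a form of the length--area method of Gr\"otzsch
and Teichm\"uller. To repeat the gain at all scales we attach small
copies of one configuration at its tips, as in the dandelion
construction of Carleson and Makarov \cite{CarlesonMakarov}. The
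critical-point count of \cite{BIPS,Hedenmalm} is not needed for
Theorem~\ref{thm:main}. It is the main tool for the next result.

\subsection{The constant two in the mean}
Let $\Gamma$ be a quasi-Fuchsian closed surface group and $\Omega$ a
component of its domain of discontinuity. The quotient of the dome is
a hyperbolic surface $\Sigma$, bent along a measured lamination
$\beta$ of length $\ell(\beta)$.

\begin{thm}\label{thm:mean}
In this setting, $\ell(\beta)\le2\pi|\chi(\Sigma)|$.
\end{thm}

The first bound of this form is due to Bridgeman \cite{Bridgeman}.
The best earlier constant known to us is $6\pi$, due to Bridgeman,
Brock, and Bromberg \cite{BBB}. By passing to covers, the theorem
applies to each boundary component of a convex cocompact hyperbolic
$3$-manifold with incompressible boundary.

The Thurston metric on $\Omega/\Gamma$ has area
$2\pi|\chi(\Sigma)|+\ell(\beta)$, and the nearest-point retraction
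$\mathrm r:\Omega/\Gamma\to\Sigma$ is $1$-Lipschitz for it. Hence
Theorem~\ref{thm:mean} gives
\[
 \int_{\Omega/\Gamma}\|D\mathrm r\|^2\,\dA
 \le2\operatorname{Area}(\Sigma).
\]
This is the bound that a $2$-quasiconformal map onto $\Sigma$ would
satisfy.

\section{Folded surfaces and the finite-scale obstruction}
The construction has three parameters. We first choose $D$ large,
then $a>0$ small, and then $M$ large. The letters $c$ and $C$ denote
positive absolute constants, and $\dA$ is ordinary area measure.
Standard facts on quasiconformal maps, namely reflection,
compactness, and distortion of moduli, are taken from
\cite{LehtoVirtanen}.

\subsection{A single pipe}
To \emph{attach a pipe} along a vertical segment of length $\pi a$ in
a flat surface, cut the surface open along the segment. Then glue the
resulting boundary circle isometrically to a half-infinite flat
cylinder of circumference $2\pi a$. The endpoints of the segment
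become cone points of angle $3\pi$. We call the generators of the pipe
horizontal, so a horizontal line which hits the segment continues down
the pipe. The pipe has a holomorphic \emph{end coordinate} $z$ with
$|z|=\e^{-x/a}$, where $x$ is the distance from its mouth.

One pipe can be uniformized explicitly. For $\re\omega>0$ put
\[
 F(\omega)=\sqrt{1+\omega^2}+\log\frac{\omega}{1+\sqrt{1+\omega^2}},
 \qquad F'(\omega)=\frac{\sqrt{1+\omega^2}}{\omega}.
\]
This is the Schwarz--Christoffel map onto
$\{\re\zeta>0\}\cup\{|\im\zeta|<\pi/2\}$. It satisfies
$F(\pm\imag)=\pm\imag\pi/2$ and
\begin{equation}\label{eq:F}
 F(\omega)=\omega-\frac1{2\omega}+\Ordo(|\omega|^{-3})
 \quad(\omega\to\infty),\qquad
 F(\omega)=\log\frac{\e\omega}2+\Ordo(|\omega|^2)\quad(\omega\to0).
\end{equation}
The image of $F$ is one half of the plane with a pipe attached along
$[-\imag\pi/2,\imag\pi/2]$. By reflection, $F^{-1}$ extends to a
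conformal map $\Lambda$ of this surface onto $\C\setminus\{0\}$, and
\begin{equation}\label{eq:Lambda}
 \Lambda(\zeta)=\zeta+\frac1{2\zeta}+\Ordo(|\zeta|^{-3})
 \quad(\zeta\to\infty),\qquad
 \Big|\frac{\diff\Lambda}{\diff z}\Big|\to\frac2\e
 \quad\text{at the end of the pipe}.
\end{equation}

The same map provides two test functions. For $\re\omega\ge0$ let
\[
 X_0=(\re F)_+,\qquad Y_0=(-\re F)_+ .
\]
Extend $X_0$ oddly and $Y_0$ evenly across the imaginary axis. Since
$\re F\le0$ on that axis, both are locally Lipschitz away from $0$.
They are symmetric in the real axis. The support of $Y_0$ is compact,
and $X_0$ vanishes on it. The function $\psi=X_0-\re\omega$ is bounded
and equals $-\re\frac1{2\omega}+\Ordo(|\omega|^{-3})$ at infinity.

\begin{lem}\label{lem:energies}
On the upper half-plane $\Hp$,
\[
 \int_{\Hp}|\nabla\psi|^2\,\dA=\frac\pi2,\qquad
 \int_{\Hp\cap\{|\omega|>\varepsilon\}}|\nabla Y_0|^2\,\dA
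 =\pi\log\frac2{\e\varepsilon}+\ordo(1)\quad(\varepsilon\to0).
\]
\end{lem}
\begin{proof}
Both $|\nabla X_0|^2$ and $|\nabla Y_0|^2$ integrate to flat areas of
images under $\Lambda^{-1}$. The second formula is thus the area of
half of a truncated pipe, whose length is given by \eqref{eq:F}.
For the first, integrate over the half-disk of radius $\rho\to\infty$.
By \eqref{eq:F}, the integral of $|\nabla X_0|^2-1$ tends to $0$. By
the divergence theorem, the integral of the horizontal derivative
$\psi_x$ tends to $-\frac12\int_0^\pi\cos^2\varphi\,\diff\varphi=-\pi/4$.
Finally, $|\nabla\psi|^2=|\nabla X_0|^2-1-2\psi_x$.
\end{proof}

\subsection{Two pipes and the conformal surplus}
Assume $Da<1/10$. Let $S$ be the cylinder $\C/2\pi\imag\mathbb Z$, with
coordinate $\zeta=s+\imag t$, with pipes attached along
\[
 [0,\imag\pi a]\qquad\text{and}\qquad[Da,Da-\imag\pi a].
\]
We call the end $s\to+\infty$ the \emph{entrance}, the end
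$s\to-\infty$ \emph{exit} $0$, and the two pipes exits $1$ and $2$.
At the entrance and at exit $0$ the end coordinate is $z=\e^\zeta$.

The \emph{seam} is the tree formed by the line $t=0$ and the two
generators of the pipes which start at $\zeta=0$ and $\zeta=Da$. We
rotate the end coordinates so that they are positive on the seam.

Conformally, $S$ is a sphere with four punctures. Let $W:S\to\C$ be a
conformal embedding with $\diff W/\diff z\to1$ at the entrance, and
let $c_j$ be the limit of $|\diff W/\diff z|$ at exit $j$. Put
\[
 \mu_0=1,\qquad\mu_1=\mu_2=a^2,\qquad
 B(a)=2a^2\log\frac{\e}{2a}+a^2 .
\]
The next lemma measures the interaction of the two pipes. Without it,
the leading terms would be $B(a)$.

\begin{lem}\label{lem:surplus}
If $D$ is large enough, then for all sufficiently small $a$,
\[
 \sum_{j=0}^2\mu_j\log\frac1{c_j}\ge B(a)+\frac{a^2}{3D^2}.
\]
\end{lem}
\begin{proof}
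First consider the plane with pipes attached along the vertical
segments of length $\pi$ centered at $\zeta_1=\imag\pi/2$ and
$\zeta_2=D-\imag\pi/2$. Fill in the ends of the pipes, and let
\[
 V(\zeta)=\zeta+b/\zeta+\cdots
\]
be the normalized conformal map of this surface onto $\C$. By the area
theorem, $|V|\le4D$ off the region $|\zeta|>2D$.

Near pipe $j$ we use the coordinate $\Lambda_j=\Lambda(\zeta-\zeta_j)$.
Write $V=\phi_j(\Lambda_j)$, where $\phi_j$ is holomorphic for
$|\Lambda_j|\le D/2$. Cauchy's estimate gives $V-\phi_j(0)=\Ordo(1)$
on the circle $|\zeta-\zeta_j|=3$, uniformly in $D$. Cauchy's formula
on these two circles then gives $V=\zeta+p_1+p_2$, where $p_j$ is
holomorphic off the $j$th segment and
\[
 p_j(\zeta)=\frac{b_j}{\zeta-\zeta_j}+\Ordo(|\zeta-\zeta_j|^{-2})
 \quad(|\zeta-\zeta_j|\ge4),\qquad b_j=\Ordo(1),\qquad b=b_1+b_2 .
\]
It follows that $V-\zeta_j-\Lambda_j=\Ordo(1/D)$ on
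$|\Lambda_j|=D/2$. A second use of Cauchy's estimate shows that
$\kappa_j:=\phi_j'(0)=1+\Ordo(D^{-2})$ and that
\[
 V=\phi_j(0)+\kappa_j\Lambda(\zeta-\zeta_j)+\Ordo(D^{-3})
 \qquad\text{on }|\zeta-\zeta_j|=3 .
\]
Compare the Laurent coefficients of orders $-1$ and $1$ on this
circle, using \eqref{eq:Lambda}. With $\{j,k\}=\{1,2\}$ we obtain
\[
 b_j=\frac{\kappa_j}2+\Ordo(D^{-3}),\qquad
 \kappa_j=1+p_k'(\zeta_j)+\Ordo(D^{-3})
 =1-\frac1{2D^2}+\Ordo(D^{-3}).
\]
Consequently,
\begin{equation}\label{eq:interaction}
 \re b-\log|\kappa_1\kappa_2|=1+\frac1{2D^2}+\Ordo(D^{-3}).
\end{equation}

Now fix $D$ and let $a\to0$. As a function of $z=\e^\zeta$, the map
$W$ is univalent for $|z-1|>3Da$, the singularity at $z=0$ being
removable. After adding a constant,
\[
 W=(z-1)+\sum_{n\ge1}d_n(z-1)^{-n},\qquad|d_n|\le(3Da)^{n+1},
\]
and $|W|\le6Da$ on the rest of $S$. Magnify $S$ by the factor $1/a$.
The maps $W/a$ are then locally bounded, and every limit is univalent
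and has the normalization of $V$. Hence $W/a\to V$, also at the filled
ends of the pipes. This gives $d_1/a^2\to b$ and, by
\eqref{eq:Lambda}, $c_j/a\to2|\kappa_j|/\e$ for $j=1,2$. Moreover,
$c_0=|W'(0)|=|1-d_1|+\Ordo_D(a^3)$. Therefore
\[
 \sum_{j=0}^2\mu_j\log\frac1{c_j}
 =2a^2\log\frac\e{2a}
 +a^2\bigl(\re b-\log|\kappa_1\kappa_2|+\ordo(1)\bigr),
\]
and \eqref{eq:interaction} completes the proof.
\end{proof}

From now on $D$ is fixed as in the lemma.

\subsection{The folded domain}
Truncate $S$ at $|z|=\e^M$ in the entrance and at $|z|=\e^{-M}$ in the
three exits. Take a copy $S_\alpha$ of the truncated surface for each
finite word $\alpha$ in the letters $0,1,2$. Glue the entrance of
$S_{\alpha j}$ to exit $j$ of $S_\alpha$ by
$z_{\mathrm{exit}}=\e^{-2M}z_{\mathrm{entrance}}$. Let $\mathcal S$ be
the interior of the union. The seams join to form a tree $\mathcal T$.

Cap the entrance of $S_\emptyset$ with a disk. The resulting Riemann
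surface is planar, so by Koebe's uniformization theorem it embeds
conformally in the sphere. Sending the center of the cap to infinity,
we obtain a bounded conformal embedding $w:\mathcal S\to\C$. We define
\[
 \Omega=w(\mathcal S\setminus\mathcal T).
\]

When $S_\alpha$ is cut along its seam, it becomes a topological disk
$P$. This disk consists of the rectangle $|s|\le M$, $0\le t\le2\pi$,
with one short slit rising from the bottom side and one hanging from
the top. A rectangle of width $2\pi a$ and length $aM$ is attached to
each slit. Thus
\begin{equation}\label{eq:areaP}
 \operatorname{Area}(P)=4\pi M(1+a^2).
\end{equation}
These disks are glued along arcs in the pattern of a tree, so $\Omega$
is simply connected. Its horizontal boundary is folded onto
$w(\mathcal T)$.

Let $\gamma_\alpha$ be the entrance circle of $S_\alpha$, cut at the
seam, and let $p_\alpha$ be its midpoint. For $\alpha\ne\emptyset$ put
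$r_\alpha=|\diff w/\diff\zeta|(p_\alpha)$, where $\zeta$ is the
coordinate of $S_\alpha$. These numbers are the Euclidean sizes of the
branches.

\begin{lem}\label{lem:sizes}
For $\alpha\ne\emptyset$ we have
$\dist(w(p_\alpha),\partial\Omega)\le Cr_\alpha$. Moreover, for fixed
$a$ and uniformly in $\alpha\ne\emptyset$,
\[
 \log\frac{r_\alpha}{r_{\alpha j}}=2M+\log\frac1{c_j}+\ordo(1),
 \qquad M\to\infty .
\]
\end{lem}
\begin{proof}
The circle $\gamma_\alpha$ is the middle of a flat cylinder, which we
represent as $|\log|z||<M-1$, with $|z|$ increasing toward the root.
By Koebe's distortion theorem, $zw''/w'$ is bounded for
$|\log|z||\le M-2$. Its circle means vanish, since the images of the
circles are positively oriented Jordan curves. Its Laurent series
therefore gives
\[
 |zw''/w'|\le C\e^{-M+|\log|z||}.
\]
It follows that $\log|w'|=\log r_\alpha+\Ordo(\e^{-N})$ at logarithmic
distance at least $N\ge1$ from both ends of the cylinder. In
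particular $w(\gamma_\alpha)$ has length at most $Cr_\alpha$. It ends
on $w(\mathcal T)$, which proves the first assertion.

Normalize $w|_{S_\alpha}$ by an affine map, so that it has value $0$
and derivative $1$ at a fixed point of $S$. As $M\to\infty$, these maps
form a normal family on compact subsets of $S$. Each limit is a
conformal embedding of $S$ in $\C$ with the entrance outermost, and so
it is an affine function of $W$.

Consider the quotient of $|\diff w/\diff z|$ at $|z|=\e^{-N}$ in exit
$j$ by its value at $|z|=\e^N$ in the entrance. It tends to $c_j$ if we
let $M\to\infty$ and then $N\to\infty$. By the first paragraph, it also
equals $\e^{2M}r_{\alpha j}/r_\alpha$ up to a factor
$1+\Ordo(\e^{-N})$.
\end{proof}

\subsection{The signed-area balance}
Let $g:\Omega\to\D$ be $K$-quasiconformal, with $2\le K\le3$. The map
$g\circ w$ extends homeomorphically to the two sides of $\mathcal T$
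and to $\gamma_\emptyset$, since these are free boundary arcs. Compose
it with a M\"obius map which sends the image of $p_\emptyset$ to
infinity. We obtain a $K$-quasiconformal homeomorphism
$h:\mathcal S\setminus\mathcal T\to\Hp$. It extends by reflection to
the double across the horizontal boundary.

For $\alpha\ne\emptyset$, the crosscut $h(\gamma_\alpha)$ cuts off a
bounded region $E_\alpha\subset\Hp$. The closures of
$E_\alpha,E_{\alpha0},E_{\alpha00},\ldots$ are separated by rings of
definite modulus, so they shrink to a real point $y_\alpha$. Note that
$y_{\alpha0}=y_\alpha$.

Let $m_\alpha$ be the mean of $\log|h-y_\alpha|$ over $\gamma_\alpha$
with respect to flat length. For small $\varepsilon>0$ put
\[
 n_\alpha=\log\varepsilon+\frac1\pi
 \int_{E_\alpha\cap\{|x-y_\alpha|>\varepsilon\}}
 \frac{\dA(x)}{|x-y_\alpha|^2},\qquad
 \sigma_\alpha=2m_\alpha-n_\alpha .
\]
These do not depend on $\varepsilon$. In logarithmic coordinates,
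$\pi n_\alpha$ is the signed area between the crosscut and the unit
semicircle about $y_\alpha$. Both $m_\alpha$ and $n_\alpha$ lie between
the minimum and the maximum of $\log|h-y_\alpha|$ on $\gamma_\alpha$.

The number $\sigma_\alpha$ is the exact boundary term of our balance,
so no error arises from matching consecutive pieces. It also measures
size:
\begin{equation}\label{eq:height}
 \im h(p_\alpha)\ge c\,\e^{\sigma_\alpha}.
\end{equation}
Indeed, double a collar of $\gamma_\alpha$ of fixed length. The maps
$(h-y_\alpha)/|h(p_\alpha)-y_\alpha|$ are symmetric $3$-quasiconformal
embeddings of this fixed annulus in $\C\setminus\{0\}$, winding once
around $0$. Such normalized maps form a compact family. Hence
$|h-y_\alpha|$ is comparable to $\im h(p_\alpha)$ on $\gamma_\alpha$,
which gives \eqref{eq:height}.

Fix $\alpha\ne\emptyset$ and suppress it from the notation. Thus
$\gamma,m,n,\sigma$ refer to the entrance of $P$, and
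$\gamma_j,m_j,n_j,\sigma_j,y_j$ to exit $j$. Put
\[
 \omega=\log(h-y_0),\qquad\omega_j=\log(y_j-y_0)\quad(j=1,2),
\]
with imaginary parts in $[0,\pi]$. On $\partial P$ the ends occur in
the cyclic order entrance, $1$, $0$, $2$. Therefore $\omega_1$ and
$\omega_2$ lie on \emph{opposite} sides of the strip, at distance at
least $\pi$. This is why the pipes will not interact.

A ring domain of large modulus $\log\rho$ contains a round annulus with
ratio of radii $c\rho$, centered at any given point of its bounded
complementary component. We apply this after reflection, and obtain
two facts.
\begin{itemize}
\item[(i)] Let $q_1=0$ and $q_2=Da+2\pi\imag$ be the feet of the slits.
Then $|\omega-\omega_j|\le Ca^{1/3}$ for $|\zeta-q_j|\le10a$. Also,
$\omega$ oscillates by at most $Ca^{1/3}$ on the half-disk of radius
$10a$ about any point of the top or bottom side with $2\le s\le3$.
\item[(ii)] As $M\to\infty$, we have $\omega\to\omega_j$ on $\gamma_j$
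for $j=1,2$. Moreover, $\re(\omega-\omega_j)$ tends to $+\infty$ on
$\gamma$ and to $-\infty$ on $\gamma_0$.
\end{itemize}
For (i) use the half-annuli of radii $10a$ and $1$, and for (ii) use
the four long ends of $P$. In the rest of this section, $\ordo(1)$
refers to $M\to\infty$ with $a$ fixed. Like (ii), it is uniform in
$\alpha$, $K$, and $h$.

Choose a smooth cutoff $\eta$ supported in the unit disk and equal to
$1$ on the disk of radius $1/2$. On the strip $0\le\im\omega\le\pi$,
define
\[
 X=\re\omega+a\sum_{j=1}^2\eta(\omega-\omega_j)\,
 \psi\Big(\frac{\omega-\omega_j}a\Big),\qquad
 Y=a\sum_{j=1}^2Y_0\Big(\frac{\omega-\omega_j}a\Big).
\]
We have $|X-\re\omega|\le Ca$. For small $a$, the function $X$ equals
the constant $\re\omega_j$ on the part of the support of $Y$ near
$\omega_j$. So almost everywhere one of $\nabla X$ and $\nabla Y$
vanishes.

We also regard $X$ and $Y$ as continuous $W^{1,2}$ functions on $P$.
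Put
\[
 R=\{|s|<M,\ \pi a<t<2\pi-\pi a\},\qquad
 v=X-\frac K2s,\qquad
 \mathcal D=\int_R|\nabla v|^2\,\dA,
\]
and let $k_j=\log(2a/\e)+\re\omega_j$. The quantity $\mathcal D$ is the
defect in the following balance.

\begin{lem}\label{lem:balance}
With this notation,
\[
 \sigma-\sigma_0+a^2\sum_{j=1}^2(k_j-\sigma_j)+\frac{\mathcal D}{\pi K}
 \le KM(1+a^2)+a^2+Ca^4+\ordo(1).
\]
\end{lem}
\begin{proof}
We first compute the Dirichlet integrals in the strip. The function
$X-\re\omega$ has compact support, so its horizontal derivative has
integral zero. Its two summands have disjoint supports. By
Lemma~\ref{lem:energies} and the decay of $\psi$, each has Dirichlet
integral $\pi a^2/2+\Ordo(a^4)$.

For large $M$, fact (ii) places these supports between $\omega(\gamma_0)$
and $\omega(\gamma)$. It also places the regions cut off by
$\omega(\gamma_1)$ and $\omega(\gamma_2)$ in the set where $X$ is locally
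constant. The area between $\omega(\gamma_0)$ and $\omega(\gamma)$ is
$\pi(n-n_0)$. Hence
\begin{equation}\label{eq:EX}
 \int_{\omega(P)}|\nabla X|^2\,\dA=\pi(n-n_0)+\pi a^2+\Ordo(a^4).
\end{equation}

Near $\omega_j$ we have
$h-y_j=(y_j-y_0)(\e^{\omega-\omega_j}-1)$. By \eqref{eq:F} and (ii),
\begin{equation}\label{eq:Yend}
 Y=a\bigl(k_j-\log|h-y_j|\bigr)+\ordo(1)\qquad\text{on }\gamma_j .
\end{equation}
In the same way, the measure $|\nabla Y|^2\dA$ corresponds to
$a^2|x-y_j|^{-2}\dA(x)$, up to a factor
$1+\Ordo_a(|\omega-\omega_j|)$. Lemma~\ref{lem:energies} and the
definition of $n_j$ now give
\begin{equation}\label{eq:EY}
 \int_{\omega(P)}|\nabla Y|^2\,\dA
 =\pi a^2\sum_{j=1}^2(k_j-n_j)+\ordo(1).
\end{equation}
By quasiconformality, the Dirichlet integrals of $X$ and $Y$ over $P$
are at most $K$ times \eqref{eq:EX} and \eqref{eq:EY}.

Let $\partial$ denote the horizontal derivative on $P$. On $R$ we use
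the identity
\[
 \partial X=\frac1K|\nabla X|^2+\frac K4-\frac1K|\nabla v|^2 .
\]
On $P\setminus R$, since one of the two gradients vanishes, we use
\[
 |\partial X|+|\partial Y|
 \le\frac1K\bigl(|\nabla X|^2+|\nabla Y|^2\bigr)+\frac K4 .
\]

Integrate the left sides along horizontal lines. A line in $R$
contributes $X(M+\imag t)-X(-M+\imag t)$. A line with $0<t<\pi a$ is
divided by the first slit into two halves. Each half continues down
the pipe to $\gamma_1$, where $X$ is constant. Together they contribute
at least $X(M+\imag t)-X(-M+\imag t)$ plus the values of $Y$ at their
two endpoints on $\gamma_1$. Here we used that $Y=0$ on
$\gamma\cup\gamma_0$. As $t$ varies, these endpoints cover $\gamma_1$
once, and $\gamma_1$ has length $2\pi a$. The second slit is treated
alike.

On $\gamma\cup\gamma_0$ we have $X=\re\omega$. With
\eqref{eq:Yend} and \eqref{eq:areaP}, we arrive at
\[
\begin{aligned}
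 2\pi(m-m_0)+2\pi a^2\sum_{j=1}^2(k_j-m_j)
 \le{}&\pi(n-n_0)+\pi a^2+\pi a^2\sum_{j=1}^2(k_j-n_j)\\
 &+\pi KM(1+a^2)-\frac{\mathcal D}K+Ca^4+\ordo(1).
\end{aligned}
\]
Divide by $\pi$ and recall that $\sigma=2m-n$.
\end{proof}

\subsection{Rigidity of the branch points}
The balance still involves the points $\omega_j$, which depend on the
unknown boundary values of $h$. Moving them in the favorable direction
increases the defect.

\begin{lem}\label{lem:rigidity}
For $j=1,2$,
\[
 \sigma-\frac K2M\le\re\omega_j+Ca^{1/3}
 +C\sqrt{\mathcal D}\,\log\frac1a .
\]
\end{lem}
\begin{proof}
For $1\le s\le M$, define $m(s),n(s),\sigma(s)$ as before, using the
vertical crosscut at $s$ and the center $y_0$. Integrate
$\partial\re\omega\le K^{-1}|\nabla\re\omega|^2+K/4$ over the rectangle
between this crosscut and $\gamma$. This gives
\begin{equation}\label{eq:monotone}
 \sigma-\frac K2M\le\sigma(s)-\frac K2s .
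\end{equation}

Let $\bar v$ be the mean of $v$ over $R\cap\{|s|<3\}$. By the
Poincar\'e inequality and Fubini's theorem, there is $s\in(2,3)$ for
which $v-\bar v$ has $W^{1,2}$ norm at most $C\sqrt{\mathcal D}$ on the
vertical segment at $s$ in $R$. Thus $|v-\bar v|\le C\sqrt{\mathcal D}$
on that segment. Fact (i) covers the two short pieces of the crosscut
outside $R$. So, on the whole crosscut,
\[
 \Big|\re\omega-\frac K2s-\bar v\Big|\le C\sqrt{\mathcal D}+Ca^{1/3}.
\]
The right side of \eqref{eq:monotone} is therefore at most
$\bar v+C\sqrt{\mathcal D}+Ca^{1/3}$.

The half-disk $|\zeta-q_j|\le10a$ contains a disk of radius $a$ lying
in $R$. On this disk $v=\re\omega_j+\Ordo(a^{1/3})$, by (i). Join it to
a unit disk in $R\cap\{|s|<3\}$ by a chain of $\Ordo(\log\frac1a)$
disks in $R$, with consecutive disks of comparable size and overlap.
The Poincar\'e inequality on each disk gives
\[
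 |\bar v-\re\omega_j|\le Ca^{1/3}+C\sqrt{\mathcal D}\,\log\frac1a .
\]
Combining the last two estimates proves the lemma.
\end{proof}

\subsection{The strict comparison and proof of the main theorem}
The two preceding lemmas give a bound which no longer depends on the
map.

\begin{prop}\label{prop:qc}
For every $\alpha\ne\emptyset$,
\[
 \sum_{j=0}^2\mu_j(\sigma_\alpha-\sigma_{\alpha j})
 \le KM(1+2a^2)+B(a)+Ca^{7/3}+\ordo(1).
\]
\end{prop}
\begin{proof}
For $j=1,2$, Lemma~\ref{lem:rigidity} and the definition of $k_j$ give
\[
 \sigma-\sigma_j\le k_j-\sigma_j+\log\frac\e{2a}+\frac K2M
 +Ca^{1/3}+C\sqrt{\mathcal D}\,\log\frac1a .
\]
Multiply by $a^2$, sum, and apply Lemma~\ref{lem:balance}. The last
term is absorbed by the defect, since
\[
 Ca^2\sqrt{\mathcal D}\,\log\frac1a
 \le\frac{\mathcal D}{\pi K}+C'a^4\log^2\frac1a .
 \qedhere
\]
\end{proof}

It remains to choose the parameters and follow one branch of the tree.

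\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=a^2/(15D^2)$. Choose $a$ so small that
Lemma~\ref{lem:surplus} holds and the term $Ca^{7/3}$ in
Proposition~\ref{prop:qc} is at most $\delta$. Next choose $M$ so large
that the error in that proposition, and the $\mu$-weighted sum of the
errors in Lemma~\ref{lem:sizes}, are each at most $\delta$ in absolute
value. This fixes $\Omega$. Finally choose $K_0\in(2,3)$ with
$(K_0-2)M(1+2a^2)\le\delta$.

Write $A=2M(1+2a^2)+B(a)>0$. For every $K_0$-quasiconformal
$g:\Omega\to\D$ and every $\alpha\ne\emptyset$, we then have
\[
 \sum_{j=0}^2\mu_j(\sigma_\alpha-\sigma_{\alpha j})\le A+3\delta,
 \qquad
 \sum_{j=0}^2\mu_j\log\frac{r_\alpha}{r_{\alpha j}}\ge A+4\delta .
\]
Fix $\theta<1$ with $\theta(A+4\delta)>A+3\delta$, and put
$Q_\alpha=\sigma_\alpha-\theta\log r_\alpha$. The sum
$\sum_j\mu_j(Q_{\alpha j}-Q_\alpha)$ is bounded below by a positive
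constant independent of $\alpha$. So we can pass repeatedly to a child
at which $Q$ increases by a fixed amount. Along the resulting branch,
$Q_\alpha\to\infty$.

The points $h(p_\alpha)$ of this branch stay in a bounded part of
$\Hp$. There $\im h$ is comparable to $1-|g\circ w|$, with constants
depending on $g$. By \eqref{eq:height} and Lemma~\ref{lem:sizes},
\[
 \frac{1-|g(w(p_\alpha))|}{\dist(w(p_\alpha),\partial\Omega)^\theta}
 \ge c_g\,\e^{Q_\alpha}\longrightarrow\infty .
 \qedhere
\]
\end{proof}

\section{Signed counting and the bending lamination}
This section is independent of Section~2. We apply the saddle--maximum
pairing, in the form given in \cite{Hedenmalm}, to a M\"obius-covariant
potential. Because the pairing commutes with the group, neither a
radial taper nor a target cutoff is needed.

\subsection{The folding map of the Thurston metric}
Let $\Gamma,\Omega,\Sigma,\beta$ be as in Theorem~\ref{thm:mean}. We
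use the following standard facts; see \cite{KamishimaTan,Dumas}. The
projective surface $\Omega/\Gamma$ is obtained by grafting $\Sigma$
along $\beta$. Grafting is a homeomorphism from the product of
Teichm\"uller space and the space of measured laminations onto the
space of marked projective structures. The structures $\Omega/\Gamma$
with $\Gamma$ quasi-Fuchsian form an open subset. Length is jointly
continuous, and weighted multicurves are dense among measured
laminations.

It thus suffices to treat the case where $\beta$ is a weighted
multicurve. After conjugation, we may also assume that $\Omega$ is
bounded.

The \emph{Thurston metric} $\tau(z)|\diff z|$ is the infimum of the
curvature $-1$ metrics of the round disks in $\Omega$ containing $z$.
It is $\Gamma$-invariant. It dominates the hyperbolic metric of
$\Omega$, so $\tau\to\infty$ at $\partial\Omega$.

Grafting gives a locally finite tiling of $\Omega$ by \emph{faces} and
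\emph{lunes}, separated by circular arcs. In suitable M\"obius
coordinates, $\tau=1/\im z$ on a face and $\tau=1/|z|$ on an adjacent
lune, and the two meet along the imaginary axis. Hence $\log\tau$ is of
class $C^1$ and subharmonic. Modulo $\Gamma$, the $\tau$-areas are
\begin{equation}\label{eq:tiles}
 \operatorname{Area}_\tau(\text{faces})=2\pi|\chi(\Sigma)|,\qquad
 \operatorname{Area}_\tau(\text{lunes})=\ell(\beta).
\end{equation}

For a target $\xi\in\C\setminus\partial\Omega$, put
\[
 u_\xi(z)=-\log\tau(z)-2\log|z-\xi| .
\]
This function is superharmonic on $\Omega$, tends to $-\infty$ at the
boundary, and has at most one pole. A point $z$ is critical exactly
when $\xi=G(z)$, where
\[
 G(z)=z+\frac1{\partial_z\log\tau(z)} .
\]
For the hyperbolic metric, this formula gives the Ahlfors--Weill
reflection. If a M\"obius map $\phi$ is applied to the domain and to
both points, the potential changes by a constant:
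\begin{equation}\label{eq:covariance}
 u_{\phi(\xi)}(\phi(z))=u_\xi(z)-\log|\phi'(\xi)| .
\end{equation}

\begin{lem}\label{lem:tiles}
On the interior of a face, $G$ is anti-M\"obius and the critical points
are strict maxima. On the interior of a lune, $G$ is M\"obius and the
critical points are nondegenerate saddles. In both cases, wherever $G$
is finite,
\[
 \e^{u_{G(z)}(z)}\,\|DG(z)\|=\frac{\tau(z)}4 .
\]
\end{lem}
\begin{proof}
By \eqref{eq:covariance}, we may use the coordinates above. On a face,
$\e^{u_\xi}=\im z/|z-\xi|^2$. Then $G(z)=\bar z$, and the critical point
is a strict maximum with value $1/(4\im z)$. On a lune,
$\e^{u_\xi}=|z|/|z-\xi|^2$. Then $G(z)=-z$, and the critical value is
$1/(4|z|)$. Here $u_\xi$ is the real part of $\log(z/(z-\xi)^2)$, whose
second derivative at $z=-\xi$ is $-1/(2z^2)\ne0$.
\end{proof}

\subsection{The equivariant pairing and the mean bound}
Call a target $\xi\notin\partial\Omega$ \emph{regular} if no critical
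point of $u_\xi$ lies on the boundary of a tile and the critical
heights are distinct.

Almost every target is regular. Indeed, the quasicircle
$\partial\Omega$ and the images of the countably many circular arcs
are null sets. For two inverse branches $z_1\ne z_2$ of $G$, the
difference of the heights has $\partial_\xi$-derivative
$(z_1-\xi)^{-1}-(z_2-\xi)^{-1}\ne0$. It therefore vanishes only on a
null set.

We include the short proof of the pairing, since here a fiber may be
infinite.

\begin{lem}\label{lem:pairing}
For a regular target $\xi$, there is an injection $q\mapsto m(q)$ from
the saddles of $u_\xi$ to its finite local maxima, with
$u_\xi(m(q))>u_\xi(q)$. It is unchanged when a constant is added to
$u_\xi$.
\end{lem}
\begin{proof}
Let $q$ be a saddle of height $t$. Suppose its two upper sectors lay in
the same component of $\{u_\xi>t\}$. Then a Jordan curve through $q$ in
$\{u_\xi\ge t\}$ would enclose one of the lower sectors. As $\Omega$ is
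simply connected, this contradicts the minimum principle.

So the sectors lie in two distinct relatively compact components. Each
has a unique highest point, which is a local maximum or the pole. Let
$m(q)$ be the lower of these two points. It is not the pole.

Suppose $m(q)=m(q')$ with $u_\xi(q)>u_\xi(q')$. The component of
$\{u_\xi>u_\xi(q')\}$ containing $m(q)$ contains both components
attached to $q$. It thus contains a point higher than $m(q)$, contrary
to the definition of $m(q')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
For almost every $z$ in a lune, the target $\xi=G(z)$ and all its
$\Gamma$-translates are finite and regular, and $z$ is a saddle of
$u_\xi$. Let $\Pi(z)$ be the maximum paired with $z$. It lies in a
face.

The map $\Pi$ is measurable. It is injective by Lemma~\ref{lem:pairing},
because $G\circ\Pi=G$. It commutes with $\Gamma$ by
\eqref{eq:covariance}, and so it descends to an injective map on the
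quotient.

On the set of points of a given lune which are sent to a given face,
$\Pi$ agrees with one anti-M\"obius map. Lemma~\ref{lem:tiles} shows
that this map expands the Thurston metric:
\[
 \frac{\tau(\Pi(z))\,\|D\Pi(z)\|}{\tau(z)}
 =\e^{u_\xi(\Pi(z))-u_\xi(z)}>1 .
\]
There are countably many such sets. Changing variables on each and
summing over the quotient, we find that the faces have at least as much
$\tau$-area as the lunes. By \eqref{eq:tiles}, this is the theorem.
\end{proof}

\subsection{Questions suggested by the two theorems}
The value of $K_{\mathrm{fac}}$ remains unknown. Our construction uses
two pipes which interact weakly, and denser arrangements on the two
sides of the seam may give an appreciably larger lower bound. We also
do not claim that $2\pi$ is the best constant in
Theorem~\ref{thm:mean}. The proof discards the height gained in the
pairing, and a uniform lower bound for that gain on a definite
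proportion of the lunes would reduce the constant.

\end{document}
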